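\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\title[Spectral gaps and the weighted Singer conjecture]{Spectral gaps and the weighted Singer conjecture for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted Singer conjecture predicts that if the Davis complex of a Coxeter group is a manifold, then its reduced weighted $L^2$-cohomology vanishes above the middle dimension for $\Q\leq\one$. We formulate a stronger statement: the unreduced $L^p$-cohomology vanishes there, for every finite $p\geq 2$ and every weight that decays at a uniform exponential rate. In particular, the weighted Laplacian has a spectral gap for all $\Q<\one$. We prove this for all Coxeter groups in dimensions three and four and, using a recent theorem of Choi, for even Coxeter groups in every dimension. For even groups we also obtain a sharp vanishing range for arbitrary multiparameters. The main tool applies to every Coxeter group: vanishing of the weighted $L^2$-Betti numbers above a given degree, on an open set of parameters, forces a spectral gap there and at all smaller parameters.
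\end{abstract}
\maketitle

Let $(W,S)$ be a Coxeter system with $S$ finite, let $\cS$ be the poset of subsets $T\subset S$ for which $W_T$ is finite, and let $L$ and $\Sigma_L$ be the nerve and the Davis complex \cite{Davis}. A \emph{multiparameter} is a tuple $\Q=(q_s)_{s\in S}$ of positive numbers that agree on conjugate generators. We compare multiparameters coordinatewise, and $\Q<\Q'$ means strict inequality in every coordinate. Put $q_w=q_{s_1}\cdots q_{s_l}$ for a reduced expression $w=s_1\cdots s_l$. The weight $w\mapsto q_w$ gives rise to the reduced weighted (co)homology $L^2_\Q H_k(\Sigma_L)$ and to its von Neumann dimension $L^2_\Q b_k(\Sigma_L)$, which depends continuously on $\Q$ \cite{DDJO,Dymara}. When $L$ triangulates $S^{n-1}$, the Davis complex is an $n$-manifold, and Davis, Dymara, Januszkiewicz and Okun \cite{DDJO} proposed the following.

\begin{conjecture}[Weighted Singer Conjecture]
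\label{conj:weighted}
If $L$ triangulates $S^{n-1}$, then $L^2_\Q H_k(\Sigma_L)=0$ whenever $k>\frac n2$ and $\Q\leq\one$.
\end{conjecture}

They proved it for right-angled groups with $n\leq4$. Mogilski \cite{Mogilski} proved it for $n=3$, apart from the nine compact hyperbolic simplex groups, and for $n=4$ when some vertex link is full and not dual to a hyperbolic simplex. Mogilski and Schreve \cite{MS} treated right-angled groups based on barycentric subdivisions for $n=6,8$. The case $\Q=\one$ is the ordinary Singer conjecture. For $n=3$ it follows from \cite{LL} and geometrization, and for $n=4$ it is due to Okun and Schreve \cite[Theorem 4.9]{OS}. A recent preprint of Choi covers $\Q=\one$ in all dimensions (Theorem \ref{thm:choi} below).

These results say that coboundaries are dense among cocycles. We ask for primitives of controlled norm, and we allow other exponents and other weights. Call $\mu:W\to(0,\infty)$ a \emph{weight} if the ratios
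$$\mu(ws)/\mu(w),\qquad w\in W,\ s\in S,\ l(ws)>l(w),$$
lie in a compact subset of $(0,\infty)$. It is \emph{contracting} if they lie in a compact subset of $(0,1)$, and \emph{expanding} if $1/\mu$ is contracting. No multiplicativity is assumed. Let $L^p_\mu C^*(\Sigma_L)$ be the complex of cellular cochains with $\sum_\sigma\mu(\sigma)|\omega(\sigma)|^p<\infty$, where $\mu(\sigma)$ is the weight of a chamber meeting $\sigma$. Different choices of chambers give equivalent norms.

We say that a complex is \emph{contractible} in a range of degrees if there is a bounded operator $h$ of degree $-1$ with $dh+hd=1$ in those degrees. The unreduced cohomology then vanishes there. For $p=2$, contractibility in degree $k$ is equivalent to invertibility of the Laplacian $\Delta_k$, that is, to a spectral gap.

\begin{conjecture}[Strong form]
\label{conj:strong}
If $L$ triangulates $S^{n-1}$, then for every $2\leq p<\infty$ and every contracting weight $\mu$, the complex $L^p_\mu C^*(\Sigma_L)$ is contractible in degrees $k>\frac n2$.
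\end{conjecture}

None of the conditions on $k$, $p$ and $\mu$ can be dropped (Remark \ref{rem:sharp}). Our first theorem makes no assumption on the nerve. For $m\geq0$, let $\cO_m$ be the interior of the set of multiparameters $\Q$ such that $L^2_\Q b_k(\Sigma_L)=0$ for all $k>m$.

\begin{theorem}
\label{thm:gap}
Let $(W,S)$ be any Coxeter system.
\begin{enumerate}[\upshape(i)]
\item Suppose that $\Q\in\cO_m$, that $2\leq p<\infty$, and that $\mu$ is a weight with
\begin{equation}\label{eq:decay}
\mu(ws)\leq q_s^{p/2}\mu(w)\quad\text{whenever } l(ws)>l(w).
\end{equation}
Then $L^p_\mu C^*(\Sigma_L)$ is contractible in degrees $k>m$, by a homotopy that does not depend on $p$ or $\mu$.
\item $\Q\in\cO_m$ if and only if the $\Q$-weighted Laplacian $\Delta_k$ is invertible for all $k>m$.
\item If $\Q\in\cO_m$ and $\Q'\leq\Q$, then $\Q'\in\cO_m$.
\end{enumerate}
\end{theorem}

The closest earlier results concern extreme parameters. They are Dymara's contraction for $\Q$ in the region of convergence of the growth series \cite{Dymara}, and the vanishing theorems for sufficiently thick buildings in \cite{DyJ,GO}.

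\begin{cor}
\label{cor:equiv}
For each Coxeter system, Conjectures \ref{conj:weighted} and \ref{conj:strong} are equivalent.
\end{cor}
\begin{proof}
Conjecture \ref{conj:weighted} puts every $\Q<\one$ in $\cO_{\lfloor n/2\rfloor}$, and a contracting weight satisfies \eqref{eq:decay} for some such $\Q$. Conversely, Conjecture \ref{conj:strong} gives the vanishing for $\Q<\one$, and continuity extends it to $\Q\leq\one$.
\end{proof}

In dimensions three and four we obtain the strong form with none of the restrictions of \cite{Mogilski}.

\begin{theorem}
\label{thm:low}
Conjectures \ref{conj:weighted} and \ref{conj:strong} hold for all Coxeter groups when $n\leq4$.
\end{theorem}

A Coxeter system is \emph{even} if every label $m_{st}$ with $s\neq t$ is even or infinite. Right-angled systems are even. For even systems we can treat every dimension and every multiparameter, including those with some coordinates above $1$ and others below. For $S_+\subset S$, let $d(S_+)$ be the largest cardinality of a set $T\in\cS$ all of whose irreducible components meet $S_+$. Thus $d(\emptyset)=0$. In the right-angled case, $d(S_+)$ is the size of the largest spherical subset of $S_+$.

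\begin{theorem}
\label{thm:even}
Let $(W,S)$ be even, with $L$ a triangulation of $S^{n-1}$, and let $S_+\subset S$. If $q_s\leq1$ for all $s\notin S_+$, then
$$L^2_\Q H_k(\Sigma_L)=0\quad\text{for } k>\frac{n+d(S_+)}2 .$$
If $q_s<1$ for all $s\notin S_+$, then $\Delta_k$ is invertible in these degrees. In particular, Conjectures \ref{conj:weighted} and \ref{conj:strong} hold for even Coxeter groups in every dimension.
\end{theorem}

The bound is attained for every $n$ and every value of $d(S_+)$. Theorem \ref{thm:even} uses Choi's preprint, while Theorems \ref{thm:gap} and \ref{thm:low} do not. We do not prove Conjecture \ref{conj:strong} for groups with an odd label when $n\geq5$. For those groups, Corollary \ref{cor:equiv} reduces it to Conjecture \ref{conj:weighted}.

Poincar\'e duality turns these theorems into statements about low degrees.

\begin{cor}
\label{cor:dual}
Let $L$ triangulate $S^{n-1}$, and suppose that $n\leq4$ or that $W$ is even.
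\begin{enumerate}[\upshape(i)]
\item For $1<p\leq2$ and every expanding weight $\mu$, the complex $L^p_\mu C^*(\Sigma_L)$ is contractible in degrees $k<\frac n2$.
\item Let $X$ be the Davis realization of a building of type $(W,S)$ in which each $s$-panel has $q_s+1$ chambers, where $2\leq q_s<\infty$. Then the Laplacian on $\ell^2C^k(X)$ is invertible for $k<\frac n2$.
\end{enumerate}
\end{cor}

We will use both the simplicial structure of $\Sigma_L$ and its cellulation by Coxeter cells. The two real chain complexes are finitely generated projective resolutions of $\mathbb R$ over $\mathbb RW$, so they are equivariantly homotopy equivalent. Equivariant maps between such modules have bounded coefficients and move cells a bounded distance, so they are bounded for all the norms above. Hence contractibility does not depend on the cellulation.

\subsection{The Demazure product.}

There is an associative product $*$ on $W$ for which $w*s$ is the longer of $w$ and $ws$, and $s*w$ is the longer of $w$ and $sw$. Its monoid algebra is the $0$-Hecke algebra (take $a_s=1$ and $b_s=0$ in \cite[Theorem 7.1]{Humphreys}). If $x=uy$ with $l(x)=l(u)+l(y)$, we call $u$ a \emph{prefix} and $y$ a \emph{suffix} of $x$. Multiplying one letter at a time, on either side, shows that $v$ is a prefix and $y$ is a suffix of $v*y$.

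Fix a torsion-free normal subgroup $\Gamma$ of finite index in $W$. Distinct walls of $\Sigma_L$ in one $\Gamma$-orbit are disjoint \cite[Lemma 1]{DrJ}. Let $N$ be the number of $\Gamma$-orbits of walls, which is finite.

\begin{lemma}
\label{lemma:demazure}
\begin{enumerate}[\upshape(i)]
\item Let $y=s_1\cdots s_R$ be reduced, put $y_j=s_1\cdots s_j$, and let $v\in W$. Then $v*y_j=v*y_{j-1}$ for at most $N$ indices $j$.
\item Given $x\in W$ and $R\geq0$, there are at most $(R+1)^{2N}$ pairs $(v,y)$ with $v*y=x$ and $l(y)=R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H_j$ be the wall between the chambers $y_{j-1}$ and $y_j$. Suppose that $v*y_j=v*y_{j-1}$, and let $i<j$. Write $v*y_{j-1}=gy_{j-1}$, with lengths adding. Then no wall separates $1$ from both $g^{-1}$ and $y_{j-1}$, so $g^{-1}$ is on the same side of $H_i$ as $1$. Also $l(gy_j)<l(gy_{j-1})$, so $g^{-1}$ is on the same side of $H_j$ as $y_j$. The chambers $1$, $y_{j-1}$, $y_j$ and $g^{-1}$ therefore realize all four combinations of sides of $H_i$ and $H_j$, and so these walls meet. Thus the walls belonging to the indices in question meet pairwise, and they lie in distinct $\Gamma$-orbits.

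(ii) The walls of one $\Gamma$-orbit that separate $1$ from $x^{-1}$ are disjoint, so all minimal galleries from $1$ to $x^{-1}$ cross them in the same order. A prefix of $x^{-1}$ is therefore determined by how many walls of each orbit separate it from $1$. Hence $x$ has at most $(R+1)^N$ suffixes of length at most $R$. If $v*y=x$ and $l(y)=R$, then $y$ and $v^{-1}x$ are two such suffixes, and they determine $(v,y)$.
\end{proof}

Let $\cA$ be the algebra of all formal sums $f=\sum_w f(w)\pi_w$ with real coefficients, where $\pi_v\pi_y=\pi_{v*y}$. The product is defined because $v*y=x$ forces $l(v),l(y)\leq l(x)$. Put
$$\|f\|_{p,\mu}=\Big(\sum_w\mu(w)|f(w)|^p\Big)^{1/p},\qquad \|f\|_\Q=\Big(\sum_w q_w|f(w)|^2\Big)^{1/2}.$$
The next lemma bounds an operator norm by a Hilbert norm. It is modelled on Haagerup's inequality for free groups \cite{Haagerup}.

\begin{lemma}
\label{lemma:product}
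Let $\Q<\Q'$. There is a constant $C$ such that
$$\|f\varphi\|_{p,\mu}\leq C\,\|f\|_{p,\mu}\,\|\varphi\|_{\Q'}$$
for all $f,\varphi\in\cA$, all $2\leq p<\infty$ and all weights $\mu$ satisfying \eqref{eq:decay}.
\end{lemma}
\begin{proof}
Put $\nu=\mu^{1/p}$ and $t=\max_s(q_s/q_s')^{1/2}<1$. As we pass from $v$ to $v*y$ one letter at a time, each letter $s$ either does nothing or multiplies $\nu$ by at most $q_s^{1/2}$. By Lemma \ref{lemma:demazure}(i), at most $N$ letters do nothing. So
$$\nu(v*y)\leq C_0\,\nu(v)\,q_y^{1/2},\qquad\text{where } C_0=\max\{1,\max_s q_s^{-N/2}\}.$$
Let $\varphi_R$ be the part of $\varphi$ supported on elements of length $R$. By Lemma \ref{lemma:demazure}(ii), each coefficient of $f\varphi_R$ is a sum of at most $(R+1)^{2N}$ terms $f(v)\varphi(y)$. H\"older's inequality gives
\begin{align*}
\|f\varphi_R\|_{p,\mu}&\leq (R+1)^{2N}\Big(\sum_{v}\sum_{l(y)=R}\big(\nu(v*y)\,|f(v)|\,|\varphi(y)|\big)^p\Big)^{1/p}\\
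&\leq C_0(R+1)^{2N}\|f\|_{p,\mu}\Big(\sum_{l(y)=R}\big(q_y^{1/2}|\varphi(y)|\big)^p\Big)^{1/p}\\
&\leq C_0(R+1)^{2N}\,t^R\,\|f\|_{p,\mu}\,\|\varphi\|_{\Q'} .
\end{align*}
The last step uses that the $\ell^p$-norm is at most the $\ell^2$-norm. Now sum over $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}.}

We first write the cochain complex as a complex of $\cA$-modules. The $k$-dimensional Coxeter cells of $\Sigma_L$ correspond to the cosets $wW_T$ with $T\in\cS$ and $|T|=k$. Orient each cell $W_T$, and give $wW_T$ the translated orientation multiplied by $(-1)^{l(w)}$. This is well defined, since $u\in W_T$ acts on the cell $W_T$ with degree $(-1)^{l(u)}$. The incidence number $\varepsilon(T,s)$ of $wW_T$ in $wW_{T\cup s}$ is then independent of $w$.

Let $w_T$ be the longest element of $W_T$, and put $\pi_T=\pi_{w_T}$. This is an idempotent, and $\pi_T\pi_{T'}=\pi_{T'}$ for $T\subset T'$. The longest element of $wW_T$ is $w*w_T$. We give the cell $wW_T$ the weight of this element, and we identify its characteristic cochain with $\pi_w\pi_T$. The space of all $k$-cochains becomes
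$$C^k=\bigoplus_{T\in\cS,\ |T|=k}\cA\pi_T .$$
The component of $d$ from $T$ to $T\cup s$ is right multiplication by $\varepsilon(T,s)\pi_{T\cup s}$. In particular, $d$ is a map of left $\cA$-modules. We write $C^k_\Q$ for the subspace on which $\|\cdot\|_\Q$ is finite.

Let $\delta_T$ be the generator $\pi_T$ of the summand indexed by $T$. An $\cA$-linear map $B:C^j\to C^k$ is determined by its \emph{columns} $B\delta_T$, which may be arbitrary elements of $\pi_TC^k$. By Lemma \ref{lemma:product}, if $\Q<\Q'$ and $\mu$ satisfies \eqref{eq:decay}, then
\begin{equation}\label{eq:columns}
\|B\|_{L^p_\mu\to L^p_\mu}\leq C(\Q,\Q')\max_T\|B\delta_T\|_{\Q'} .
\end{equation}
Left multiplication by $\pi_s$ is bounded on $C^k_\Q$, because $w\mapsto s*w$ is at most two-to-one and changes $q_w$ by a factor $1$ or $q_s$. Hence left multiplication by $\pi_T$ is bounded too.

\begin{lemma}
\label{lemma:step}
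Let $\Q''<\Q'$, and suppose that $L^2_{\Q'}b_k(\Sigma_L)=0$. Let $h_{k+1}:C^{k+1}\to C^k$ be $\cA$-linear, with columns in $C^k_{\Q'}$, and suppose that $dh_{k+1}d=d$. Then there is an $\cA$-linear map $h_k:C^k\to C^{k-1}$, with columns in $C^{k-1}_{\Q''}$, such that $dh_k+h_{k+1}d=1$.
\end{lemma}
\begin{proof}
Put $P=1-h_{k+1}d$, so that $dP=0$. Each column
$$P\delta_T=\delta_T-\sum_s\varepsilon(T,s)\,h_{k+1}\delta_{T\cup s}$$
is a cocycle in $C^k_{\Q'}$. By hypothesis, we can choose $\eta_T\in C^{k-1}_{\Q'}$ with $\|P\delta_T-d\eta_T\|_{\Q'}$ as small as we like. Since $\pi_T$ is bounded and fixes $P\delta_T$, we may replace $\eta_T$ by $\pi_T\eta_T$. Let $B$ be the $\cA$-linear map with columns $\eta_T$, and put $\Phi=P-dB$.

By \eqref{eq:columns}, $B$ is bounded on $C^k_{\Q''}$, and we can arrange that $\Phi$ has norm at most $\frac12$ there. Since $d\Phi=0$, the sum
$$\zeta_T=\sum_{i\geq0}\Phi^iP\delta_T$$
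is a cocycle in $C^k_{\Q''}$, and $\pi_T\zeta_T=\zeta_T$. As $P$ is the identity on cocycles,
$$dB\zeta_T=(1-\Phi)\zeta_T=P\delta_T .$$
Let $h_k$ have columns $B\zeta_T$. Then $dh_k$ and $P$ agree on the generators, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
(i) Let $D=\dim\Sigma_L$. We may assume that $D>m$. Since $\cO_m$ is open, it contains multiparameters
$$\Q^{(D)}>\Q^{(D-1)}>\dots>\Q^{(m)}>\Q .$$
Start with $h_{D+1}=0$, and apply Lemma \ref{lemma:step} for $k=D,D-1,\dots,m+1$, with $\Q'=\Q^{(k)}$ and $\Q''=\Q^{(k-1)}$. The identity $dh_k+h_{k+1}d=1$ implies $dh_kd=d$, so the induction continues. All the resulting columns have finite $\Q^{(m)}$-norm. By \eqref{eq:columns}, the maps $h_k$ are bounded on $L^p_\mu$.

(ii) If $\Q\in\cO_m$, apply (i) with $p=2$ and $\mu(w)=q_w$. For a $k$-cochain $\omega$ with $k>m$,
$$\|\omega\|^2=\langle h\omega,d^*\omega\rangle+\langle hd\omega,\omega\rangle\leq\|h\|\,\|\omega\|\,(\|d^*\omega\|+\|d\omega\|),$$
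so $\Delta_k$ is invertible. For the converse, normalize the characteristic cochains to have length one. The matrix of $d$ has boundedly many nonzero entries in each row and column. Each entry is, up to sign, one of finitely many monomials in the $q_s^{1/2}$. Thus $\Delta_k$ is norm continuous in $\Q$. Its invertibility is therefore an open condition, and it implies $L^2_\Q b_k(\Sigma_L)=0$.

(iii) The weight $w\mapsto q'_w$ satisfies \eqref{eq:decay} with $p=2$. Now apply (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}.}

By Corollary \ref{cor:equiv}, it is enough to prove Conjecture \ref{conj:weighted}. We use truncation of functions, a standard device in the potential theory of infinite graphs.

\begin{lemma}
\label{lemma:truncate}
If $W$ is nonamenable and $L^2_\one b_1(\Sigma_L)=0$, then $L^2_\Q b_1(\Sigma_L)=0$ for all $\Q\geq\one$.
\end{lemma}
\begin{proof}
The $1$-skeleton of the Coxeter cellulation is the Cayley graph of $W$. Here we give all its vertices the positive orientation. Since $\Sigma_L$ is contractible, an $L^2_\Q$-cocycle of degree one has the form $df$ for some $f:W\to\mathbb R$. As $\Q\geq\one$, we have $df\in\ell^2$. The space $d(\ell^2W)$ is closed by nonamenability, and it is dense among the $\ell^2$-cocycles by hypothesis. So, after subtracting a constant, we may assume that $f\in\ell^2W$.

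Put $g_\epsilon=\max\{-\epsilon,\min\{f,\epsilon\}\}$. Then $f-g_\epsilon$ has finite support, and on every edge $|dg_\epsilon|\leq\min\{|df|,2\epsilon\}$. By dominated convergence, $d(f-g_\epsilon)\to df$ in $L^2_\Q$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Let $\Q\leq\one$. Weighted Poincar\'e duality \cite{DDJO,Dymara} states that $L^2_\Q b_k=L^2_{\Q^{-1}}b_{n-k}$. As $W$ is infinite, nonzero constants are not in $L^2_{\Q^{-1}}$, so $L^2_\Q b_n=0$. It remains to treat $k=n-1$ for $n=3,4$.

If $W$ is nonamenable, then $L^2_\one b_1=0$ by the ordinary Singer conjecture in these dimensions \cite{LL,OS}. Lemma \ref{lemma:truncate} gives $L^2_\Q b_{n-1}=L^2_{\Q^{-1}}b_1=0$.

If $W$ is amenable, then it is virtually abelian \cite[\S17.2]{Davis}, so its growth series converges at every $\Q<\one$. For such $\Q$ the weighted homology is concentrated in degree zero \cite{DDJO,Dymara}. Continuity gives the result for $\Q\leq\one$.
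\end{proof}

\subsection{Comparing two multiparameters.}

We now use the simplicial structure of $\Sigma_L$. Its fundamental chamber $K$ is the order complex of $\cS$. The \emph{type} $T(\sigma)$ of a simplex $\sigma\subset K$, and of its translates, is the smallest vertex of $\sigma$. The stabilizer of $\sigma$ is $W_{T(\sigma)}$. The weight of $w\sigma$ is $q_w$, where $w$ is shortest in $wW_{T(\sigma)}$. We write $W_T(\Q)=\sum_{w\in W_T}q_w$.

Call $\cU\subset\cS$ \emph{convex} if $T\subset T'\subset T''$ and $T,T''\in\cU$ imply $T'\in\cU$. The simplices with type in $\cU$ then form the difference of two invariant subcomplexes of $\Sigma_L$. Let $b_k(\Q;\cU)$ denote the weighted $L^2$-Betti numbers of this pair.

We recall how dimensions are computed \cite{DDJO}. The cochains on the orbit of $\sigma$ form a Hilbert module of dimension $1/W_{T(\sigma)}(\Q)$ over the Hecke--von Neumann algebra. Multiplying the inner product on each orbit by a constant $\lambda_\sigma>0$ does not change dimensions. If $Z$ is a closed submodule of the $k$-cochains, with orthogonal projection $P$, then
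\begin{equation}\label{eq:dim}
\dim Z=\tr P=\sum_{\sigma\subset K}\frac{\theta_\sigma}{W_{T(\sigma)}(\Q)},\qquad
\theta_\sigma=\sup\{\lambda_\sigma\,\omega(\sigma)^2:\omega\in Z,\ \|\omega\|\leq1\}.
\end{equation}
Here $\theta_\sigma$ is the diagonal entry of $P$ at $\sigma$.

The next lemma holds for every Coxeter group. It develops the observation, used in top degree in \cite[Lemma 4.8]{Mogilski2}, that the space of weighted cycles shrinks as $\Q$ decreases.

\begin{lemma}
\label{lemma:compare}
Suppose that $\Q'\geq\Q$ or $\Q'\leq\Q$, and let $\cU$ be convex. Put $\rho(T)=W_T(\Q)/W_T(\Q')$ and $\cU_t=\{T\in\cU:\rho(T)>t\}$. Then each $\cU_t$ is convex, and
$$b_k(\Q';\cU)\leq\int_0^\infty b_k(\Q;\cU_t)\,dt .$$
\end{lemma}
\begin{proof}
Suppose first that $\Q'\geq\Q$. For $T\subset T'$, the quotient $W_{T'}(\Q)/W_T(\Q)$ is a polynomial with nonnegative coefficients. So $\rho$ is nonincreasing on $\cS$. It follows that $\cU_t$ is convex, and that its cochain complex is a subcomplex of that of $\cU$.

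Let $c_k$ and $z_k$ denote the dimensions of the $k$-cochains and $k$-cocycles, so that $b_k=z_k+z_{k-1}-c_{k-1}$. By the definition of $\rho$, we have $c_k(\Q';\cU)=\int_0^\infty c_k(\Q;\cU_t)\,dt$. It therefore suffices to prove
\begin{equation}\label{eq:cocycles}
z_k(\Q';\cU)\leq\int_0^\infty z_k(\Q;\cU_t)\,dt .
\end{equation}

Take $\lambda_\sigma=\epsilon^{\rho(T(\sigma))}$ with $0<\epsilon<1$. Let $Z$ be the module of $L^2_\Q$-cocycles of degree $k$ for $\cU$, and let $P_\epsilon$ be the orthogonal projection onto it. Let $\Pi_t$ be the projection onto the orbits with type in $\cU_t$. Every $L^2_{\Q'}$-cocycle lies in $Z$, and its $\Q$-norm is at most its $\Q'$-norm. Hence $\theta_\sigma(\Q')\leq\theta_\sigma(\Q)$, and \eqref{eq:dim} gives
\begin{equation}\label{eq:layers}
z_k(\Q';\cU)\leq\sum_\sigma\frac{\rho(T(\sigma))\,\theta_\sigma(\Q)}{W_{T(\sigma)}(\Q)}=\int_0^\infty\tr(P_\epsilon\Pi_t)\,dt .
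\end{equation}

Fix $t$ and $\eta>0$. The kernel of $1-\Pi_t$ on $Z$ has dimension $z_k(\Q;\cU_t)$. By the spectral theorem, there is a closed submodule $Z'\subset Z$, of codimension at most $z_k(\Q;\cU_t)+\eta$, on which $1-\Pi_t$ is bounded below in the unscaled norm. If $T(\sigma)\in\cU_t$ and $T(\sigma')\in\cU\setminus\cU_t$, then $\lambda_\sigma/\lambda_{\sigma'}\to0$ as $\epsilon\to0$. So the rescaled norm of $\Pi_t|_{Z'}$ tends to zero. Splitting $Z$ into $Z'$ and its orthogonal complement for the rescaled norm, we get
$$\tr(P_\epsilon\Pi_t)\leq z_k(\Q;\cU_t)+\eta+\|\Pi_t|_{Z'}\|^2\dim Z .$$
Only finitely many sets $\cU_t$ occur, and $\cU_t$ is empty for large $t$. Letting $\epsilon\to0$ and then $\eta\to0$ in \eqref{eq:layers} proves \eqref{eq:cocycles}.

Now suppose that $\Q'\leq\Q$. We use chains instead. Multiplication by the weight identifies the weighted chain complex with the complex of chains that are square summable for the reciprocal weight, with the ordinary boundary map. So every $\Q'$-cycle is a $\Q$-cycle of no larger norm. This time $\rho$ is nondecreasing, so the chain complex of $\cU_t$ is a subcomplex of that of $\cU$. The argument above proves \eqref{eq:cocycles} with $z_k$ the dimension of the $k$-cycles, and we conclude from $b_k=z_k+z_{k+1}-c_{k+1}$.
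\end{proof}

\subsection{Proof of Theorem \ref{thm:even}.}

We use the following result, in the form reported in the introduction of \cite{Chen}.

\begin{theorem}[{Choi \cite[Theorem 1.1]{Choi}}]
\label{thm:choi}
If the fundamental group of a closed aspherical manifold virtually embeds in a right-angled Artin group, then its $\mathbb F_2$-$L^2$-Betti numbers vanish outside the middle dimension.
\end{theorem}

By universal coefficients, the same then holds for the ordinary $L^2$-Betti numbers (see \cite{AOS}). A \emph{finite parabolic subgroup} of rank $c$ is a conjugate of some $W_T$ with $T\in\cS$ and $|T|=c$.

\begin{lemma}
\label{lemma:flats}
Let $L$ triangulate $S^{n-1}$, and let $P$ be a finite parabolic subgroup of rank $c$. Then the reduced $\ell^2$-cohomology of the fixed set $\Sigma_L^P$ vanishes above degree $\frac{n-c}2$.
\end{lemma}
\begin{proof}
The set $\Sigma_L^P$ is convex for the CAT(0) metric, hence contractible, and the normalizer of $P$ acts on it cocompactly. Let $G$ be the intersection of this normalizer with $\Gamma$. By Haglund and Wise \cite{HW}, $W$ virtually embeds in a right-angled Artin group, and hence so does $G$.

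Near a point of $\Sigma_L^P$, the Davis complex is the product of an open Coxeter cell and a cone. The group $P$ acts on the first factor only, as a linear reflection group of rank $c$. So $\Sigma_L^P\times\mathbb R^c$ is locally homeomorphic to the manifold $\Sigma_L$. Let $F$ be a closed surface of genus two. Then $(\Sigma_L^P/G)\times F^c$ is a closed aspherical manifold of dimension $n+c$, and Theorem \ref{thm:choi} applies to it. Since $F^c$ has a nonzero $L^2$-Betti number in degree $c$, the K\"unneth formula gives the claim.
\end{proof}

Assume from now on that $W$ is even. Its abelianization is $(\mathbb Z/2)^S$. So distinct generators are not conjugate, and each finite parabolic subgroup has a unique type $T\in\cS$. We write $P\in\cU$ when the type of $P$ is in $\cU$. By the classification of finite Coxeter groups, the irreducible components of any $T\in\cS$ have at most two elements.

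Enlarging $S_+$ does not decrease $d(S_+)$, so for the first assertion we may take $S_+=\{s:q_s>1\}$. Pass from $\one$ to $\Q$ by changing one coordinate at a time. Let $\rho_s$ be the function of Lemma \ref{lemma:compare} for the step that changes $q_s$. It has the following properties:
\begin{itemize}
\item $\rho_s(T)=1$ if $s\notin T$, and otherwise $\rho_s(T)$ depends only on the irreducible component of $T$ that contains $s$;
\item $\rho_s$ is nondecreasing if $s\notin S_+$, and nonincreasing if $s\in S_+$.
\end{itemize}

\begin{lemma}
\label{lemma:strata}
For any real numbers $t_s$, the set $\cU=\{T\in\cS:\rho_s(T)>t_s\text{ for all }s\in S\}$ satisfies $b_k(\one;\cU)=0$ for $k>\frac{n+d(S_+)}2$.
\end{lemma}
\begin{proof}
We resolve the cochain complex of $\cU$ by fixed sets. Form the Hilbert sum
$$D^{j,i}=\bigoplus_{P_0\subsetneq\dots\subsetneq P_j,\ P_0\in\cU}\ell^2C^i(\Sigma_L^{P_j})$$
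over chains of finite parabolic subgroups. It has finite von Neumann dimension over $W$. The differential in $i$ is the coboundary. The differential in $j$ is the usual alternating sum over the ways of omitting one subgroup from a chain. A term is zero if the shorter chain does not start in $\cU$, and omitting the last subgroup involves restriction of cochains. Since $\cU$ is convex, this is a double complex.

Fix a simplex with stabilizer $Q$. Its contribution to $D^{*,i}$ involves only chains of parabolic subgroups of $Q$, and appending $Q$ to a chain is a contraction in positive degrees. The cohomology in degree zero is $\mathbb R$ if $Q\in\cU$, and is zero otherwise. These contractions are uniformly bounded. So the total complex of $D$ has $L^2$-Betti numbers $b_k(\one;\cU)$.

Now filter $D$ by the rank of the last subgroup. The graded pieces are sums of complexes $\ell^2C^*(\Sigma_L^P)\otimes M_P^*$, where $M_P^*$ is the finite cochain complex on the chains that start in $\cU$ and end at $P$. Let $c$ be the rank of $P$. By Lemma \ref{lemma:flats} and additivity of dimension, it suffices to show that
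\begin{equation}\label{eq:local}
H^j(M_P^*)=0\quad\text{for } j>\frac{c+d(S_+)}2 .
\end{equation}

Write $P=P^1\times\dots\times P^r$ with irreducible factors of ranks $c_a\leq2$. The poset $[1,P]$ of parabolic subgroups of $P$ is the product of the posets $[1,P^a]$. By the first property of the $\rho_s$, the set $\cU\cap[1,P]$ is either empty or a product of convex subsets $\cU^a\subset[1,P^a]$. If it is empty, then $M_P^*=0$.

Otherwise, $M_P^*$ computes the compactly supported cohomology of a union of open simplices of the order complex $|[1,P]|=\prod_a|[1,P^a]|$. This union is the product of the corresponding unions in the factors. By the K\"unneth formula, $H^*(M_P^*)=\bigotimes_aH^*(M_a^*)$, where $M_a^*$ is the complex on the chains that start in $\cU^a$ and end at $P^a$.

The complex $M_a^*$ vanishes above degree $c_a$. Suppose that the type of $P^a$ does not meet $S_+$. By the second property of the $\rho_s$, the set $\cU^a$ is then closed upwards. If $1\in\cU^a$, then $M_a^*$ is the complex of the pair $(|[1,P^a]|,|[1,P^a)|)$. Both spaces are cones, so it is acyclic. If $1\notin\cU^a$, then $M_a^*$ vanishes above degree $c_a-1\leq c_a/2$. The factors whose types do meet $S_+$ have total rank at most $d(S_+)$. Adding the bounds gives \eqref{eq:local}.
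\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Apply Lemma \ref{lemma:compare} once for each generator. This bounds $L^2_\Q b_k(\Sigma_L)=b_k(\Q;\cS)$ by an iterated integral of the numbers $b_k(\one;\cU)$ of Lemma \ref{lemma:strata}, which proves the first assertion. The conditions $q_s<1$ for $s\notin S_+$ define an open set, so the second assertion follows from Theorem \ref{thm:gap}(ii). For the last one, take $S_+=\emptyset$ and use Corollary \ref{cor:equiv}.
\end{proof}

\subsection{Duality and sharpness.}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
(i) Let $p'\geq2$ be the exponent conjugate to $p$. The weight $\mu^{1-p'}$ is contracting, and the dual of its $L^{p'}$-cochain complex is the $L^p_\mu$-chain complex. By Theorems \ref{thm:low} and \ref{thm:even}, the latter is contractible in degrees greater than $\frac n2$. By Poincar\'e duality, $C_*(\Sigma_L)$ and the complex $C_c^{n-*}(\Sigma_L)$, twisted by the orientation character, are both finitely generated projective resolutions of $\mathbb R$. So they are equivariantly homotopy equivalent, and the equivalence extends to the $L^p_\mu$-completions.

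(ii) Let $\mathcal C$ be the set of chambers. The Hecke algebra with parameter $\Q$ has a $*$-representation on $\ell^2(\mathcal C)$. The Laplacians of $X$ and of the weighted simplicial complex $\Sigma_L$ are given by one matrix over this algebra, acting in $\ell^2(\mathcal C)$ and in $L^2_\Q(W)$ respectively \cite{DDJO,Dymara}. Each chamber gives a vector that generates a copy of $L^2_\Q(W)$, and these vectors span $\ell^2(\mathcal C)$. Hence the representation on $\ell^2(\mathcal C)$ extends to the $C^*$-algebra generated on $L^2_\Q(W)$, and so it preserves invertibility. Now apply (i) with $p=2$ and $\mu(w)=q_w$.
\end{proof}

\begin{remark}
\label{rem:sharp}
The following examples show that the ranges above are sharp.

\emph{The degree.} Given $0\leq d\leq n$, take the product of $d$ infinite dihedral groups with $q_s>1$ and $\lfloor\frac{n-d}2\rfloor$ right-angled pentagon groups with $q_s$ slightly below $1$. If $n-d$ is odd, add one infinite dihedral factor with $q_s<1$. The nerve is $S^{n-1}$, and $d(S_+)=d$ for $S_+=\{s:q_s>1\}$. By the K\"unneth formula, the weighted cohomology is nonzero in degree $\lfloor\frac{n+d}2\rfloor$.

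\emph{The weight.} For a Euclidean reflection group and $\mu=1$, the Laplacian is not invertible in any degree from $0$ to $n$. So the weight in Conjecture \ref{conj:strong} cannot merely be assumed nonincreasing.

\emph{The exponent.} Let $W$ be a cocompact reflection group in the ball model of $\mathbb H^3$, and let $f(w)$ be the first coordinate of $w\cdot0$. Then $|f(ws)-f(w)|=O(e^{-\operatorname{dist}(0,w\cdot0)})$. So for each $r>2$, we have $df\in L^r_\mu$ for $\mu(w)=a^{l(w)}$ with $a>1$ close enough to $1$. Since $f$ has no limit at infinity, $df$ has no primitive in $L^r_\mu$. Thus Corollary \ref{cor:dual}(i) fails for every exponent above $2$. By duality, Conjecture \ref{conj:strong} would be false for every $1<p<2$.
\end{remark}

\end{document}
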